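# A short proof of the Ray–Lindsay ridgeline theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray and Lindsay showed that the critical points, modes and Hessian indices of a $K$-component normal mixture $g$ can be read from an elevation function $h$ of $K-1$ variables. We give a one-page proof of this and of their curvature formula. The key step replaces the local geometry of the ridgeline manifold by the inequality $g\le h\circ r$, where $r$ is the vector of posterior probabilities. The proof also works at singular points of the ridgeline, where an example shows that the original wording needs a correction. The same idea shows that $g$ and $h$ always have homotopy equivalent superlevel sets.

## 1. The theorem

Let $\phi_j$ be the normal density on $\mathbb R^D$ with mean $\mu_j$ and positive definite covariance $\Sigma_j$, and write $A_j=\Sigma_j^{-1}$. Let $\Delta\subset\mathbb R^K$ be the closed probability simplex. Fix $\pi\in\Delta$ and put

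$$g=\sum_{j=1}^K\pi_j\phi_j,\qquad r_j(x)=\frac{\pi_j\phi_j(x)}{g(x)}.$$

Thus $r$ maps $\mathbb R^D$ continuously into $\Delta$. For $\alpha\in\Delta$, the *ridgeline point* $x_\alpha$ and the *elevation* $h(\alpha)$ are defined by

$$S_\alpha=\sum_j\alpha_jA_j,\qquad x_\alpha=S_\alpha^{-1}\sum_j\alpha_jA_j\mu_j,\qquad h(\alpha)=g(x_\alpha).$$

These formulas extend smoothly to a neighbourhood of $\Delta$ in its affine hull. Derivatives at boundary points are taken there. Local maxima need not be strict.

Let $E=\{\xi\in\mathbb R^K:\sum_j\xi_j=0\}$, and let $J_\alpha:E\to\mathbb R^D$ be the derivative of $\alpha\mapsto x_\alpha$. Let $T_\alpha$ be its image, and set

$$W_\alpha=\{w:\ w\cdot S_\alpha t=0\text{ for all }t\in T_\alpha\}.$$

Then $\mathbb R^D=T_\alpha\oplus W_\alpha$. Call $\alpha$ *regular* if $J_\alpha$ is injective.

**Theorem A.**

(a) *Every critical point $x$ of $g$ lies on the ridgeline: $x=x_{r(x)}$.*

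(b) *For every $\alpha\in\Delta$ and every nonzero $w\in W_\alpha$, we have $g(x_\alpha+w)<g(x_\alpha)$. If $D>K-1$, then $g$ has no local minimum.*

(c) *A point $\alpha\in\Delta$ is critical for $h$ if and only if $x_\alpha$ is critical for $g$. Every regular critical point satisfies $\alpha=r(x_\alpha)$.*

*In (d) and (e), let $\alpha$ be a regular critical point of $h$ or, more generally, any critical point with $\alpha=r(x_\alpha)$.*

(d) *The point $\alpha$ is a local maximum of $h$ if and only if $x_\alpha$ is a local maximum of $g$.*

(e) *If $\nabla^2h(\alpha)$ has $m$ negative eigenvalues, then $\nabla^2g(x_\alpha)$ has $m+D-\operatorname{rank}J_\alpha$ of them. For regular $\alpha$, this number is $m+D-K+1$.*

(f) *Let $K=2$ and $\alpha=(\bar a,a)$, where $\bar a=1-a$. Regard $\phi_j(x_\alpha)$ as a function of $a$. Then the curvature function satisfies*

$$\kappa:=\frac{\phi_2''\phi_1'-\phi_1''\phi_2'}{\phi_1\phi_2}=p^2(1-a\bar a\,p),$$

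*where*

$$p=(\mu_2-\mu_1)^{\mathsf T}A_1S_\alpha^{-1}A_2S_\alpha^{-1}A_2S_\alpha^{-1}A_1(\mu_2-\mu_1).$$

Parts (a)–(e) contain the main result of Ray and Lindsay [1], the ridgeline reduction, which they state as Theorem 1, Theorem 2 and Corollary 2. Part (f) is their Theorem 3, so all three of their numbered theorems are covered.

Regularity is implicit in [1, §2.2.1], where the $K-1$ partial derivatives of $x_\alpha$ are taken to be a basis of the tangent directions. Section 4 shows that their Corollary 2 is false if regularity is simply dropped. Theorem A nevertheless classifies every critical point $x$ of every mixture: by (a) and (c), parts (d) and (e) always apply at $\alpha=r(x)$.

## 2. Previous work and what is new

### Known proofs

Part (a) is a rearrangement of the equation $\nabla g=0$. The argument of [1] reappears in [3, 8]. I see no way to shorten it, and I use it unchanged.

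The substance of the theorem is the other direction: what one sees on the ridgeline is true in all of $\mathbb R^D$. For this, and for (f), the simplest general treatment I know is the original one.

* For (b), Ray and Lindsay show that $W_\alpha$ is orthogonal to the gradient of every component, an observation I also use. They then argue with supporting hyperplanes of the contour ellipsoids.
* For (c)–(e), they note in one sentence that $T_\alpha$ and $W_\alpha$ span the space and that $g$ is maximized along $W_\alpha$. To complete this for (d), one must show that the affine spaces $x_\beta+W_\beta$, for $\beta$ near $\alpha$, cover a neighbourhood of $x_\alpha$. The standard way uses a smooth frame for $W_\beta$ and the inverse function theorem. For (e), one must also control the mixed and transverse second derivatives. These steps are needed: in the example of Section 4, both premises of their sentence hold and the conclusion fails.
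* For (f), they expand the second derivatives of the log densities in terms of the velocity and acceleration of the ridgeline. The simplification and the identification of $p$ are left to the reader.

### Related work

Alexandrovich, Holzmann and Ray [2] extend the ridgeline to elliptical mixtures. Améndola and Rodriguez [3] and Nguyen [8] encode critical points by their posterior weights, and Nguyen shows that this encoding preserves nondegeneracy.

Two results for equal covariances are close in spirit to this paper. Okahara and Kobayashi [9] use the Gibbs variational identity to match the modes of a three-component mixture with the local minima of a free energy on the simplex. Carlsson and Carlsson [4] use the mean-shift map to show that superlevel sets of a Gaussian kernel estimate are homotopy equivalent to certain subsets of the convex hull of the data. Both work with an auxiliary function different from $h$.

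### What is new

1. **A simpler complete proof.** Parts (a)–(e) follow from one expansion of $g(x+w)$ and one linear identity. The correspondence of modes becomes a single chain of inequalities. The proof uses no supporting hyperplanes, local frames or inverse function theorem, and it never computes the acceleration of the ridgeline.
2. **The singular case.** The same proof gives (d) and (e) at $\alpha=r(x)$ with no assumption on rank or dimension. Section 4 shows that other preimages of $x$ can give the wrong answer.
3. **A global version.** Theorem B in Section 5 compares the superlevel sets of $g$ and $h$ for arbitrary covariances.

The key inequality (7) is not new. It is the ascent property of the EM algorithm [6], applied to mode finding in [5, 7], and it is proved below. The new point is that it can replace the geometry in the ridgeline theorem.

## 3. Proof of Theorem A

Fix $x\in\mathbb R^D$. Write $r=r(x)$ and $v_j=A_j(x-\mu_j)$, and let $V$ be the matrix with columns $v_1,\dots,v_K$. Expanding the exponent of each $\phi_j$ about $x$ gives

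$$g(x+w)=g(x)\sum_jr_j\exp\!\big(-v_j\cdot w-\tfrac12\,w\cdot A_jw\big).\tag{1}$$

The terms of first and second order in $w$ give

$$\nabla g=-g\,Vr,\qquad \nabla^2g=g\Big(\sum_jr_jv_jv_j^{\mathsf T}-S_r\Big).\tag{2}$$

By the definition of $x_\beta$,

$$V\beta=S_\beta(x-x_\beta)\qquad\text{for all }\beta\in\Delta.\tag{3}$$

When $x=x_\alpha$, this gives $V\alpha=0$, and hence $x_\beta-x_\alpha=-S_\beta^{-1}V(\beta-\alpha)$. Therefore

$$J_\alpha\xi=-S_\alpha^{-1}V\xi\qquad(\xi\in E).\tag{4}$$

**(a)** If $\nabla g(x)=0$, then $Vr=0$ by (2), so $x=x_r$ by (3).

In the remaining parts, take $x=x_\alpha$.

**(b)** Let $e_j$ be the $j$th vertex of $\Delta$. By (4), $v_j=-S_\alpha J_\alpha(e_j-\alpha)$, so $v_j\cdot w=0$ for every $w\in W_\alpha$. If $w\neq0$, every exponent in (1) is therefore negative, and $g(x+w)<g(x)$.

If $D>K-1$, then $W_\alpha\ne\{0\}$ for every $\alpha$, so no ridgeline point is a local minimum. By (a), no other point is one either.

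**(c)** If $\nabla g(x)=0$, then $dh_\alpha=0$ by the chain rule. For the converse, (2), (4) and $V\alpha=0$ give

$$J_\alpha(r-\alpha)=\frac{S_\alpha^{-1}\nabla g}{g},\tag{5}$$

and so

$$dh_\alpha(r-\alpha)=\frac{\nabla g\cdot S_\alpha^{-1}\nabla g}{g}.\tag{6}$$

Thus $dh_\alpha=0$ forces $\nabla g(x)=0$. If $J_\alpha$ is also injective, then (5) forces $r=\alpha$.

**(d)** We first show that

$$g(y)\le h(r(y))\qquad\text{for every }y\in\mathbb R^D.\tag{7}$$

For this step only, evaluate $r$ and $V$ at $y$. Use (1) at $y$ with $w=x_r-y$. By (3), $Vr=-S_rw$, so the $r$-weighted mean of the exponents is $\frac12w\cdot S_rw\ge0$. Since $e^t\ge1+t$, the sum in (1) is at least $1$. This proves (7).

Now suppose that $\alpha=r(x)$ is a local maximum of $h$. For $y$ near $x$, the point $r(y)$ is near $\alpha$, so

$$g(y)\le h(r(y))\le h(\alpha)=g(x).$$

The converse follows from the continuity of $\beta\mapsto x_\beta$.

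**(e)** Let $H=\nabla^2g(x)$ and $w\in W_\alpha$. Since $r=\alpha$ and every $v_j\cdot w$ vanishes, (2) gives $Hw=-g(x)S_\alpha w$. So the form $H$ is negative definite on $W_\alpha$, and the splitting $T_\alpha\oplus W_\alpha$ is $H$-orthogonal.

Since $\nabla g(x)=0$, the chain rule gives $\nabla^2h(\alpha)=J_\alpha^{\mathsf T}HJ_\alpha$. As $J_\alpha$ maps onto $T_\alpha$, the restriction of $H$ to $T_\alpha$ has negative index $m$. The total is $m+\dim W_\alpha=m+D-\operatorname{rank}J_\alpha$.

**(f)** Put $u=v_1-v_2$. Since $\bar av_1+av_2=0$, we have $v_1=au$ and $v_2=-\bar au$. Hence

$$\mu_2-\mu_1=\Sigma_1v_1-\Sigma_2v_2=(a\Sigma_1+\bar a\Sigma_2)u=\Sigma_1S_\alpha\Sigma_2\,u,$$

which shows that $p=u\cdot S_\alpha^{-1}u$. By (4), $dx_\alpha/da=S_\alpha^{-1}u$. Since $\nabla\phi_j=-\phi_jv_j$, it follows that

$$\phi_1'=-ap\,\phi_1,\qquad \phi_2'=\bar ap\,\phi_2.$$

Differentiating these two scalar equations gives

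$$\kappa=-ap\,(\bar a^2p^2-p+\bar ap')-\bar ap\,(a^2p^2-p-ap')=p^2(1-a\bar a\,p).\qquad\blacksquare$$

The proof of the Ray–Lindsay theorem is now complete. The next two sections are supplements.

## 4. The condition on $\alpha$ cannot be dropped

Take $D=2$ and $K=3$, with

$$A_1=A_2=\begin{pmatrix}4&1\\1&1\end{pmatrix},\qquad A_3=\begin{pmatrix}4&-1\\-1&1\end{pmatrix},\qquad \mu_1=-\mu_2=\begin{pmatrix}1\\-1\end{pmatrix},\qquad\mu_3=0,$$

and with $\pi$ proportional to $(e^{3/2},e^{3/2},2)$. Then

$$\frac{g(s,t)}{g(0)}=\tfrac12e^{-2s^2-t^2/2}\big(e^{-st}\cosh3s+e^{st}\big)=1+\frac{s^2}4-\frac{t^2}2+O\big((s^2+t^2)^2\big).$$

So the origin is a nondegenerate saddle of $g$.

For $\beta\in\Delta$, put $c=1-2\beta_3$ and $s=3(\beta_1-\beta_2)/(4-c^2)$. Then

$$S_\beta=\begin{pmatrix}4&c\\c&1\end{pmatrix},\qquad x_\beta=(s,-cs),\qquad \frac{h(\beta)}{g(0)}=1+\frac{1-2c^2}{4}\,s^2+O(s^4),$$

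with the error term uniform on $\Delta$.

At $\alpha=(\frac9{20},\frac9{20},\frac1{10})$ we have $s=0$ and $1-2c^2=-\frac7{25}$. Thus **$\alpha$ is an interior local maximum of $h$, although $x_\alpha=0$ is a saddle of $g$.** This $\alpha$ is not regular, because the ridgeline map collapses the segment $\beta_1=\beta_2$ to the origin.

At the posterior point $r(0)=(\frac14,\frac14,\frac12)$ we have $c=0$. There $h$ has no local maximum, as (d) predicts. Also $m=0$ and the derivative of the ridgeline map has rank $1$, so (e) correctly gives one negative eigenvalue for $g$. The uncorrected count $m+D-K+1$ gives none.

## 5. A global version

Ray and Lindsay describe the elevation plot as completely informative about the main topographic features of the density. The following theorem makes this precise with no regularity assumption.

**Theorem B.** *For every normal mixture and every $c\in\mathbb R$, the map $\alpha\mapsto x_\alpha$ is a homotopy equivalence*

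$$\{\alpha\in\Delta:h(\alpha)\ge c\}\longrightarrow\{x\in\mathbb R^D:g(x)\ge c\},$$

*with homotopy inverse $r$.*

*Proof.* Each map sends one set into the other, by the definition of $h$ and by (7). We show that the straight-line homotopies from the identities to the two composites stay in these sets.

Fix $x$, with $r$ and $V$ as in Section 3, and put

$$Q_\beta(w)=-V\beta\cdot w-\tfrac12\,w\cdot S_\beta w.$$

This is linear in $\beta$, concave in $w$, and zero at $w=0$. By (3), it is maximal at $w=x_\beta-x$. By (1) and $e^t\ge 1+t$,

$$Q_r(w)\ge0\quad\Longrightarrow\quad g(x+w)\ge g(x).\tag{8}$$

Concavity gives $Q_r\ge0$ on the segment from $0$ to $x_r-x$. So $g\ge g(x)$ on the segment from $x$ to $x_{r(x)}$.

Next let $x=x_\alpha$. For $0<t\le1$, put $\beta=(1-t)\alpha+tr$ and $w=x_\beta-x$. Since $V\alpha=0$, we have $Q_\alpha\le0$, and therefore

$$0\le Q_\beta(w)=(1-t)Q_\alpha(w)+tQ_r(w)\le tQ_r(w).$$

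By (8), $h(\beta)\ge h(\alpha)$. So $h\ge h(\alpha)$ on the segment from $\alpha$ to $r(x_\alpha)$. $\blacksquare$

The two maps do not depend on $c$. Hence the path components of the superlevel sets of $g$ and $h$ appear and merge at exactly the same heights. In particular, the elevation plot gives the true height of the pass between any two modes.
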